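\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^2}
\DeclareMathOperator{\Stab}{Stab}

\title{Recognising perfect fits in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a polynomial-time algorithm that decides, from a box decomposition, whether a pseudo-Anosov flow has perfect fits. The problem reduces to two explicit systems of linear inequalities, and the same systems decide whether an Anosov flow is $\R$-covered. We also construct flows without perfect fits whose veering triangulations are exponentially larger than their box decompositions. This answers a question of Hall.
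\end{abstract}
\maketitle

\section{Introduction}

A pseudo-Anosov flow on a closed three-manifold has a \emph{perfect fit} if a stable and an unstable leaf in its orbit space meet at infinity. By work of Fenley \cite{Fen16}, this happens exactly when there is a non-trivial free homotopy between closed orbits. Flows without perfect fits are encoded canonically by veering triangulations, through a construction of Agol and Gu\'eritaud \cite[\S4]{LMT23}, and each manifold carries only finitely many of them \cite{BTZ26}.

Hall \cite{Hal25} proved that the existence of perfect fits is decidable when the flow is given by a box decomposition. That algorithm runs two searches side by side. One tests pairs of closed orbits for conjugacy. The other builds larger and larger parts of a universal cover until it finds the veering triangulation. One of the searches must stop, but the proof does not say when, and we know of no complexity bound in later work. Our main result is the following.

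\begin{thm}\label{thm:main}
There is a polynomial-time algorithm that, given a box decomposition of a pseudo-Anosov flow, decides whether the flow has perfect fits. The same algorithm applies to Anosov flows, and decides whether a flow with marked orbits has genuine perfect fits.
\end{thm}

We do not assume that the flow is transitive, and the set of marked orbits of an Anosov flow may be empty.

The algorithm does no searching. From a box decomposition $\B$ we write down a system of linear inequalities $\Lambda(\B)$. A solution is a cellular two-chain that misses the marked orbits, is crossed non-negatively by the flow, and has boundary running backwards along cycles of the transition graph. We show that there are perfect fits if and only if the system is solvable for one of the two orientations of the manifold (Theorem~\ref{thm:criterion}).

In one direction, we convert a free homotopy between closed orbits into a solution. A general solution is far from being an annulus, so the converse needs a different idea. If there are no perfect fits, we build a polygon in the orbit space with every second corner at a marked point. We then compute one linking number in two ways and obtain opposite signs.

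The two orientations carry separate information, which gives a further application.

\begin{coro}\label{cor:rcovered}
There is a polynomial-time algorithm that, given a box decomposition of an Anosov flow, decides whether the flow is a suspension, is skew, or is not $\R$-covered.
\end{coro}

Hall asks whether the number of tetrahedra in the veering triangulation is bounded linearly in the number of edges of the transition graph \cite[Question 6.3]{Hal25}. No polynomial bound holds.

\begin{thm}\label{thm:large}
There is a constant $\lambda>1$ with the following property. For infinitely many $n$, there is a pseudo-Anosov flow without perfect fits that has a box decomposition of size $n$, and whose veering triangulation has at least $\lambda^n$ tetrahedra.
\end{thm}

So any algorithm that certifies the absence of perfect fits by building the veering triangulation, as Hall's does, takes exponential time in the worst case.

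Several earlier ideas enter the proofs. Barbot \cite{Bar95b} realised periodic lozenges by annuli transverse to the flow. Asaoka \cite{Asa21} and Asaoka--Bonatti--Marty \cite{ABM24} characterised skew Anosov flows by Birkhoff sections whose boundary has a single sign. Our linking argument is modelled on the proof in \cite{ABM24} that such a section excludes partial sections of the opposite sign. For flows without perfect fits, Birkhoff sections with a single sign away from the singular orbits were built by Tsang \cite{Tsa24} and exploited in \cite{BTZ26}. Fried's criterion for cross-sections \cite{Fri82} is an earlier linear test on the transition graph. What is new here is a linear system, of the same size as the input, that detects perfect fits exactly.

\medskip
\textbf{Outline.} Section~\ref{sec:prelims} collects background. We define the linear system in Section~\ref{sec:system}. We obtain a solution from a perfect fit in Section~\ref{sec:solution}, and prove the converse in Section~\ref{sec:nosolution}. The algorithms are given in Section~\ref{sec:algorithms}. Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}, and Section~\ref{sec:questions} lists what remains open.

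\section{Preliminaries}\label{sec:prelims}

\subsection{Flows and box decompositions}
Let $M$ be a closed, connected, oriented three-manifold. Let $\varphi$ be an Anosov or pseudo-Anosov flow on $M$, in the sense of \cite[\S3.1]{Mos96} and \cite[\S2.1]{Hal25}. We fix a finite union $S$ of closed orbits that contains all singular orbits, and call these orbits \emph{marked}.

\begin{defn}
A \emph{box} is a cube in $M$ with coordinates $(u,v,t)\in[0,1]^3$ in which the $t$-lines are flow segments, the squares $u=\text{const}$ lie in stable leaves, and the squares $v=\text{const}$ lie in unstable leaves. Its \emph{stable walls} are the sides $u\in\{0,1\}$, its \emph{unstable walls} are the sides $v\in\{0,1\}$, and its \emph{flow edges} are the four edges in the $t$-direction.

A \emph{box decomposition} $\B$ of $(\varphi,S)$ is a finite cover of $M$ by boxes with disjoint interiors, such that $S$ lies in the walls and the following Markov property holds. The top of each box $B$ is a finite union of \emph{tiles} $H\times[0,1]\times\{1\}$, and each tile $f$ is a rectangle $[0,1]\times H'\times\{0\}$ in the bottom of a box $B'$. Here $H$ and $H'$ are intervals. We write $f\colon B\to B'$. The boxes and tiles are the vertices and edges of the \emph{transition graph}.
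\end{defn}

As input, $\B$ is a finite cell structure on $M$. The three-cells are the boxes, each tile is a two-cell, the sides, edges and corners of each box are labelled subcomplexes, and $S$ is a subcomplex. The \emph{size} of $\B$ is the number of cells plus the total length of their attaching maps. If only the singular orbits are to be marked, they need not be specified, since they are found by counting quadrants around the one-cells.

Up to reparametrisation, a box has two positively oriented coordinate systems, which differ by a half-turn in $(u,v)$. We call such a choice a \emph{compass}. In a compass, $u$ increases to the east and $v$ increases to the north. A compass on $B$ passes across a tile $B\to B'$ to a compass on $B'$. We orient the tiles by $(u,v)$, so the flow crosses them positively.

\subsection{The orbit space}
The orbit space $\Orb$ of the lifted flow on $\tilde M$ is a plane. We identify $\tilde M$ with $\Orb\times\R$ so that the flow is translation in the second coordinate, which we call \emph{time}. The \emph{shadow} of a subset of $\tilde M$ is its image in $\Orb$. Stable leaves in $\Orb$ are \emph{vertical} and unstable leaves are \emph{horizontal}. The lifts of $S$ form a closed discrete set of \emph{marked points}. A \emph{rectangle} is a product of two intervals, embedded in $\Orb$ so as to respect the foliations. It is \emph{empty} if its interior contains no marked point.

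We use the following standard facts \cite{BM25}.
\begin{enumerate}[label=(O\arabic*),leftmargin=3em]
\item A vertical and a horizontal leaf meet at most once. Hence two overlapping rectangles meet in a rectangle.
\item A point fixed by a non-trivial $g\in\pi_1(M)$ is \emph{periodic}, and $g$ acts hyperbolically near it. A leaf contains at most one periodic point.
\end{enumerate}

Lift $\B$ to $\tilde M$, and write $R(B)$ for the shadow of a box $B$. The next facts follow from the Markov property and the expansion of the flow; see \cite[\S3.1]{Mos96} and \cite{Iak25}.
\begin{enumerate}[label=(B\arabic*),leftmargin=3em]
\item Each $R(B)$ is an empty compact rectangle. The shadow of a tile $B\to B'$ is $R(B)\cap R(B')$. It crosses $R(B)$ from south to north and $R(B')$ from west to east. Thus shadows become narrower and taller along a directed path of boxes.
\item The union of the stable walls is invariant under the forward flow. The union of the unstable walls is invariant under the backward flow.
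\item A bi-infinite directed path $(B_i)$ is followed by a unique orbit $p\in\Orb$. The horizontal segments across $R(B_i)$ through $p$ shrink to $p$ as $i\to+\infty$, and do not stay in a compact segment as $i\to-\infty$.
\end{enumerate}
A point of $\Orb$ is \emph{generic} if it is not in the shadow of a wall. Generic points are dense. The boxes met by a generic orbit form a single directed path.

\subsection{Perfect fits}
A \emph{perfect fit rectangle} is a square with one corner removed, properly embedded in $\Orb$ so as to respect the foliations. The pair $(\varphi,S)$ has \emph{genuine perfect fits} if some perfect fit rectangle is empty. When $S$ is the set of singular orbits, this just says that $\varphi$ has perfect fits.

A \emph{lozenge} is defined in the same way, with two opposite corners removed. It is \emph{periodic} if a non-trivial element of $\pi_1(M)$ preserves it and fixes its two remaining corners. It is \emph{rising} if, in positively oriented coordinates, these are the south-west and north-east corners. Otherwise it is \emph{falling}. Reversing the orientation of $M$ exchanges the two kinds.

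\begin{rem}\label{rem:branched}
Let $\hat M\to M$ be a finite cover branched along $S$, with all branching orders at least two. Such covers exist because the meridians are non-trivial in the residually finite group $\pi_1(M-S)$ \cite{Hem87}. The singular orbits of the lifted flow are the lifts of $S$, and its orbit space covers $\Orb$, branched over the marked points. So its rectangles, perfect fit rectangles and lozenges are the lifts of the empty ones in $\Orb$. In particular, it has perfect fits if and only if $(\varphi,S)$ has genuine perfect fits.
\end{rem}

\begin{thm}[Fenley]\label{thm:fenley}
The pair $(\varphi,S)$ has genuine perfect fits if and only if $\Orb$ contains an empty periodic lozenge.
\end{thm}

When $S$ is the singular set, this is \cite[Theorem B]{Fen16} together with \cite[Theorem 4.8]{Fen99}; see also \cite[\S2.3]{Hal25}. Remark~\ref{rem:branched} gives the general case.

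\begin{thm}\label{thm:compact}
Suppose that $S\neq\varnothing$ and that $(\varphi,S)$ has no genuine perfect fits. Then every empty open rectangle is the interior of a compact rectangle.
\end{thm}

This is the fact underlying the Agol--Gu\'eritaud construction \cite[\S4]{LMT23}. It is part of the statement that the universal cover of the punctured orbit space is a loom space, which is proved in full by Parlak and Segerman \cite{PS26}. They assume transitivity. This is automatic here, by Remark~\ref{rem:branched} and because non-transitive flows have perfect fits \cite[\S2.3]{Hal25}.

Finally, we recall the trichotomy of Barbot and Fenley \cite{Bar95a,Fen94,Fen98}.

\begin{thm}[Barbot, Fenley]\label{thm:trichotomy}
An Anosov flow satisfies exactly one of the following.
\begin{enumerate}[label=(\alph*)]
\item It is orbit equivalent to a suspension, and has no perfect fits.
\item It is \emph{skew}: $\Orb$ is a diagonal strip in $\R^2$ with the coordinate foliations. Periodic points are dense, all lozenges are of one kind, and each periodic point is a corner of two periodic lozenges, in opposite quadrants.
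\item It is not $\R$-covered. There are two periodic lozenges that share a side, so one is rising and the other is falling.
\end{enumerate}
\end{thm}

\section{Building the linear system}\label{sec:system}

\subsection{The inequalities}
Let $\G$ be the double cover of the transition graph whose vertices are the boxes with a compass. We first push the edges of $\G$ into the one-skeleton of $\B$.

\begin{con}
Let $e$ be an edge of $\G$, given by a tile $f\colon B\to B'$ and a compass. By the Markov property, the north-east corner of $f$ lies on the north edge of the top of $B$ and on the east edge of the bottom of $B'$. Let $P(e)$ be the path that goes:
\begin{itemize}
\item forward along the north-east flow edge of $B$;
\item then west along the top of $B$ to the north-east corner of $f$;
\item then north along the bottom of $B'$ to its north-east flow edge.
\end{itemize}
We call the second part the \emph{tread} and the third part the \emph{riser}. Either may be a single point. Let $E$ be the set of edges $e$ for which $P(e)$ is disjoint from $S$. Let $E^+\subset E$ consist of the edges whose riser is not a point.
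\end{con}

\begin{defn}\label{def:system}
The system $\Lambda(\B)$ has a real unknown $m_e$ for each $e\in E$, and a real unknown $c_\tau$ for each oriented two-cell $\tau$ whose closure is disjoint from $S$. Writing $c=\sum_\tau c_\tau\,\tau$, the conditions are:
\begin{enumerate}
\item $m_e\ge0$ for all $e$, and at each vertex of $\G$ the incoming and outgoing weights have equal sums;
\item $\sum_{e\in E^+}m_e=1$;
\item $c_\tau\ge 0$ whenever $\tau$ is a tile;
\item $\partial c=-\sum_{e\in E}m_e\,P(e)$ as cellular one-chains.
\end{enumerate}
The coefficients of the cells in the walls may have either sign.
\end{defn}

Let $\overline\B$ denote the same decomposition with the orientation of $M$ reversed.

\begin{thm}\label{thm:criterion}
The pair $(\varphi,S)$ has genuine perfect fits if and only if at least one of $\Lambda(\B)$ and $\Lambda(\overline\B)$ has a solution.
\end{thm}

The proof is completed in Section~\ref{sec:algorithms}.

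\subsection{Stairways}
A directed cycle in $E$ gives a closed curve in $M-S$, by concatenating the paths $P(e)$. A \emph{stairway} is a lift $P$ of this curve to $\tilde M$. It follows a bi-infinite directed path of boxes $(B_i)$, which is shifted by some $g\in\pi_1(M)$. By (B3), the element $g$ is non-trivial and fixes the orbit $x$ that follows $(B_i)$.

Write $R_i=R(B_i)$, and let $q_i$ be its north-east corner. The shadow of $P$ passes through the points $q_i$, moves only north and west, and contains no marked point. It reaches $q_i$ along the east side of $R_i$ and leaves along the north side. We call these two segments \emph{the riser of $R_i$} and \emph{the tread of $R_i$}.

The first lemma says that we can cut across a stairway, first west and then north, without meeting a marked point.

\begin{lemma}\label{lem:shortcut}
Let $r$ be a point of the riser of $R_l$ other than its last point, and let $i\ge l$.
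\begin{enumerate}[label=(\alph*)]
\item Let $\ell$ be a vertical leaf through the interior of $R_i$. The horizontal ray going west from $r$ meets $\ell$ at a point $z$, and $[r,z]$ contains no marked point.
\item Let $r'$ be a point of the tread of $R_i$ other than its first point. Then (a) applies to the vertical leaf through $r'$, and $[z,r']$ contains no marked point.
\end{enumerate}
\end{lemma}

\begin{proof}
The riser of $R_l$ starts on the north side of $R_{l-1}$. So $r$ is strictly between the south and north sides of $R_l$, and hence of the taller rectangle $R_i$. The leaf $\ell$ is strictly between the west and east sides of $R_i$, and hence of the wider rectangle $R_l$. Thus $(r,z]$ lies in the interior of $R_l$.

The tread of $R_i$ ends on the east side of $R_{i+1}$. So $r'$ is strictly between the west and east sides of $R_i$, and $[z,r')$ lies in the interior of $R_i$. Both rectangles are empty, and neither $r$ nor $r'$ is marked.
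\end{proof}

The second lemma deals with the degenerate stairways that lie in a single leaf.

\begin{lemma}\label{lem:tails}
Suppose that the shadow of a forward ray of $P$ converges in $\Orb$. Then its limit is $x$, the point $x$ is not generic, and time tends to $+\infty$ along the ray. The same holds for backward rays, with time tending to $-\infty$.
\end{lemma}

\begin{proof}
The limit $z$ is fixed by $g$. Since $g$ is hyperbolic at $z$, a $g$-orbit converging to $z$ lies in a leaf $\ell$ through $z$. So $q_i\in\ell$ for infinitely many $i$ along the ray. As $\ell$ meets $R_i$, it meets the leaf of the other foliation through $x$. Both leaves are $g$-invariant, so they meet at a fixed point of $g$. By (O2), this point equals both $x$ and $z$.

Hence $x$ lies on a side of $R_i$ through $q_i$, and is not generic. The segments $[q_i,x]\subset\ell$ shrink to $x$. Lifting them to the boxes $B_i$ gives arcs from $P$ to the orbit $x$. These arcs lie over a fixed compact set, and they leave every compact subset of $\tilde M$. So time tends to the same limit along the ray as it does along the corresponding ray of the orbit $x$.
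\end{proof}

\section{Finding a solution}\label{sec:solution}

In this section we prove the following.

\begin{prop}\label{prop:solution}
If $\Orb$ contains an empty periodic rising lozenge, then $\Lambda(\B)$ has a solution.
\end{prop}

Identify the interior $L$ of the lozenge with $(0,1)^2$, preserving orientation. Its corners are $x=(0,0)$ and $y=(1,1)$. Let $g\neq1$ preserve $L$ and fix $x$ and $y$. By (O2), $g$ acts on each coordinate without fixed points, and moves the two coordinates in opposite directions. So $L/\langle g\rangle$ is an open annulus.

If the shadow of a box $B$ meets $L$, then $R(B)\cap L=I(B)\times J(B)$ for relatively closed intervals $I(B),J(B)\subset(0,1)$. We say that $B$ \emph{covers} a corner of the square if $I(B)\times J(B)$ accumulates on that corner. Since shadows are compact, no box covers one of the missing corners $(0,1)$ and $(1,0)$. It follows that no box covers both $x$ and $y$.

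\subsection{The boundary curves}

\begin{lemma}\label{lem:corners}
The boxes that cover $x$ form a $g$-invariant bi-infinite directed path. With the compass of $L$, this path defines a stairway $P_x$ whose shadow lies in $L$ and has non-trivial risers. The same holds at $y$ with the opposite compass, giving a stairway $P_y$.
\end{lemma}

\begin{proof}
By local finiteness, some box $B_0$ along the orbit $x$ covers $x$. If a box covers $x$, then the shadows of exactly one tile in its top and exactly one tile in its bottom contain the points of $L$ near $x$. So $B_0$ lies on a unique bi-infinite path $(B_i)$ of boxes that cover $x$. Any other box that covers $x$ shares a generic orbit with $B_0$. By (B1), the boxes between them on this orbit also cover $x$, so that box is one of the $B_i$. In particular, $g$ shifts the path.

The missing corners are not covered, so $R(B_i)\cap L=(0,u_i]\times(0,v_i]$ with $u_i,v_i<1$. Hence all treads and risers have shadows in $L$. As $L$ is empty, the edges of the path lie in $E$. The sequence $(v_i)$ is not constant, because $g$ fixes no horizontal leaf of $L$. So some riser is non-trivial. The argument at $y$ is the same after a half-turn.
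\end{proof}

Let $K_x$ and $K_y$ be the parts of $L$ lying in the shadows of the boxes that cover $x$ and $y$ respectively. Their frontiers in $L$ are the shadows $\ell_x$ and $\ell_y$ of the two stairways. Each of $K_x$, $K_y$ lies to the left of its frontier, and contains a neighbourhood of one end of the annulus $L/\langle g\rangle$.

\subsection{The spanning chain}
Call a box \emph{inner} if its shadow meets $L$ and $I(B)$ is compact. Consider a bi-infinite path followed by a point of $L$. By (B1) and (B3), it consists of non-inner boxes followed by inner boxes. We call the tile at which this change occurs its \emph{entry tile}. Let $\mathcal F$ be the set of entry tiles $B\to B'$ of generic points of $L$ for which $B$ covers neither $x$ nor $y$.

\begin{lemma}\label{lem:tiles}
The regions $K_x$ and $K_y$ have disjoint interiors. The shadows of the tiles in $\mathcal F$ lie in $L$. They cover each generic point of $L-(K_x\cup K_y)$ exactly once, and cover no other generic point. The set $\mathcal F/\langle g\rangle$ is finite.
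\end{lemma}

\begin{proof}
Let $B\to B'$ belong to $\mathcal F$. Its shadow meets $L$ in $I(B')\times J(B)$. The interval $I(B')$ is compact, while $I(B)$ is not. If $J(B)$ were not compact, then $B$ would cover a corner of the square, and all four corners are excluded. So the shadow meets $L$ in a compact set. Being connected, it lies in $L$.

Let $p\in L$ be generic, with entry tile $B\to B'$. This is the only tile in $\mathcal F$ whose shadow can contain $p$. Suppose that $p\in R(A)$, where $A$ covers $x$. Then $A$ is not inner, so $B$ is $A$ or a later box. Hence $J(B)\supset J(A)$ accumulates on $0$. The non-compact interval $I(B)\subset I(A)$ does not accumulate on $1$, so it accumulates on $0$. Thus $B$ covers $x$. We have shown that $p\in K_x$ if and only if $B$ covers $x$. The same holds for $y$. Since no box covers both, this proves all but the last claim.

The closure of $L-(K_x\cup K_y)$ in $L$ is compact modulo $g$. So it suffices to show that a convergent sequence of generic points $p_k\to p\in L$ cannot have pairwise distinct entry tiles. After passing to a subsequence, the paths followed by the $p_k$ converge to a path followed by $p$, in the sense that they eventually contain any finite part of it. The entry tile of this limit is then the entry tile of $p_k$ for all large $k$.
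\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solution}]
We work in the line bundle $(L\times\R)/\langle g\rangle$, where $P_x$ and $P_y$ are closed curves. Let $c_0$ be the sum of the tiles in $\mathcal F/\langle g\rangle$. By Lemma~\ref{lem:tiles}, the shadow of $\partial c_0$ is $-\ell_x-\ell_y$. So the one-cycle
\[
\zeta=\partial c_0+P_x+P_y
\]
has zero shadow.

This cycle is made of flow segments, north--south segments in stable walls, and east--west segments in unstable walls. After subdivision, the segments of the last two kinds fall into pairs with the same shadow and opposite orientations. Join the members of each pair by the strip of flow segments between them. By (B2), each strip lies in the walls. Orient the strips so that the boundary of their sum $c_1$ cancels the paired segments in $\zeta$. Then $\zeta+\partial c_1$ is a cycle supported in finitely many fibres, so it is zero.

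Now project $c_0+c_1$ to $M$. The result lies in the two-skeleton, and its boundary $-P_x-P_y$ lies in the one-skeleton. So it determines a cellular two-chain $c$ with this boundary, whose coefficients are its local degrees over the two-cells. The strips lie in the walls, so $c_\tau\ge0$ for every tile $\tau$. The support of $c_0+c_1$ is compact and lies over the empty rectangle $L$, so it misses a neighbourhood of $S$. Hence $c_\tau=0$ for every two-cell whose closure meets $S$.

Let $m_e$ count the occurrences of $e$ in the two closed walks in $\G$ that define $P_x$ and $P_y$. Then conditions (1), (3) and (4) of Definition~\ref{def:system} hold. Some edge of $E^+$ occurs, so (2) holds after scaling.
\end{proof}

\section{Finding no solution}\label{sec:nosolution}

We now prove the converse. The main case is the following.

\begin{prop}\label{prop:nosolution}
If $S\neq\varnothing$ and $(\varphi,S)$ has no genuine perfect fits, then $\Lambda(\B)$ has no solution.
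\end{prop}

\subsection{Test polygons}
A \emph{test polygon} is a region $\Pi\subset\Orb$ which, in positively oriented coordinates, has the form
\[
\Pi=\bigcup_{j=0}^{k-1}\,[0,u_{j+1}]\times[v_j,1],
\]
where $0=u_0<\dots<u_k=1$ and $0=v_0<\dots<v_k=1$, each of the rectangles is empty, and the points $a_j=(u_j,v_j)$ are marked.

The remaining corners of $\Pi$ are its \emph{apex} $h=(0,1)$ and the points $h_j=(u_{j+1},v_j)$. These corners are convex. The polygon has a north side $[h,a_k]$, a west side $[a_0,h]$, south sides $[a_j,h_j]$, and east sides $[h_j,a_{j+1}]$. Every side has one marked endpoint.

The next lemma is a form of the astroid lemma of Schleimer and Segerman \cite{SS24}. We include the proof.

\begin{lemma}\label{lem:polygon}
Assume the hypotheses of Proposition~\ref{prop:nosolution}. Let $U$ be an empty open rectangle with a compass. Then there is a test polygon with the same compass whose apex lies in $U$.
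\end{lemma}

\begin{proof}
Extend $U$ eastward as far as possible while keeping it empty. By Theorem~\ref{thm:compact}, the result has a compact east side. By maximality, there is a marked point $a$ in the interior of this side. Extending $U$ southward gives a marked point $b$ in the same way. The horizontal leaf of $a$ meets the vertical leaf of $b$ at a point $h\in U$. Parametrise $[h,a]$ by $u\in[0,1]$ and $[b,h]$ by $v\in[0,1]$. Set $a_0=b$.

Suppose that we have found a marked point $a_j=(u_j,v_j)$ with $u_j,v_j<1$, and that $[0,u_j]\times[v_j,1]$ is an empty compact rectangle (a segment if $j=0$). By (O2), the only marked point on its east side is $a_j$, so it extends eastward. By Theorem~\ref{thm:compact}, there is a largest $u_{j+1}\le1$ for which $[0,u_{j+1}]\times[v_j,1]$ is an empty compact rectangle. If $u_{j+1}=1$, we set $a_{j+1}=a$ and stop. Otherwise, we let $a_{j+1}$ be the marked point in the interior of the new east side.

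Suppose that this process never stops. Then $(u_j,v_j)$ increases to a limit $(u,v)$. There is a point $z\in\Orb$ with these coordinates. Indeed, if $v=1$ it lies on $[h,a]$. If $v<1$, it is a corner of the empty open rectangle $(0,u)\times(v,1)$, and we use Theorem~\ref{thm:compact}. Take a small compact rectangle with north-east corner $z$ and north side $[u',u]\times\{v\}$. For large $j$, its north side contains $(u_j,v)$ and its west side contains $(u',v_j)$. By (O1), it then contains $a_j$. This contradicts the discreteness of the marked points.
\end{proof}

\subsection{Counting strands}
Suppose that $\Lambda(\B)$ has a solution. Then it has a rational one. We scale this to be integral, and write $m$ as a sum of directed cycles. Let $\tilde c$ be the lift of $c$ to a locally finite chain in $\tilde M$. Then
\begin{equation}\label{eq:boundary}
\partial\tilde c=-\sum P,
\end{equation}
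where the sum is over the stairways of these cycles, with multiplicity.

Let $\Pi$ be a test polygon. A \emph{strand} is a maximal subarc of one of these stairways that lies over the interior of $\Pi$. The compass of the stairway either agrees with that of $\Pi$ or differs by a half-turn. So the shadow of a strand moves only north and west, or only south and east.

At a finite end, a strand meets a horizontal side of $\Pi$ along a riser, or a vertical side along a tread. It cannot end at a corner. The corners $a_j$ are marked, and a convex corner cannot be reached from the interior along a leaf. At an infinite end, the shadow of the strand converges by monotonicity, so Lemma~\ref{lem:tails} applies.

An end of a strand is \emph{early} if it lies over a vertical side or goes to time $-\infty$. It is \emph{late} if it lies over a horizontal side or goes to time $+\infty$. A strand is \emph{positive} if it starts early and finishes late. It is \emph{negative} if it starts late and finishes early.

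\begin{lemma}\label{lem:count}
The numbers $N_+$ and $N_-$ of positive and negative strands are finite, and $N_+\le N_-$.
\end{lemma}

\begin{proof}
Let $Y\subset\tilde M$ be the union of the stairways and the support of $\tilde c$. Its image in $M$ is compact and disjoint from $S$. Each vertical side of $\Pi$ lies in the stable leaf of a marked point, and each horizontal side lies in the unstable leaf of one. So there is $T>0$ such that $Y$ misses
\[
(\text{vertical sides})\times[T,\infty)\qquad\text{and}\qquad(\text{horizontal sides})\times(-\infty,-T].
\]

Let $\gamma_0$ be the loop that goes anticlockwise over $\partial\Pi$, running over the vertical sides at time $T$ and over the horizontal sides at time $-T$. At each corner it follows an orbit between these times. It goes backward along the marked orbits $a_j$, and forward along the orbits $h$ and $h_j$. Only the forward segments can meet $Y$.

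The loop $\gamma_0$ bounds a properly embedded disc $D_0\subset\Pi\times\R$, which the flow crosses positively in total. By the choice of $T$, the early ends of strands lie on the past side of $D_0$, and the late ends lie on its future side. So a strand has intersection number $+1$ with $D_0$ if it is positive, $-1$ if it is negative, and $0$ otherwise. Only finitely many strands meet the compact disc $D_0$. Hence $N_+$ and $N_-$ are finite.

Push the forward segments of $\gamma_0$ slightly into the interior of $\Pi\times\R$, onto generic orbits. Strands do not accumulate on these segments, so the push crosses no strand. The new loop $\gamma$ bounds a disc $D$ that meets the stairways only in strands, with the same intersection numbers as $D_0$.

The loop $\gamma$ meets $Y$ only in its forward segments. These miss the walls and cross the tiles positively. So $\tilde c\cdot\gamma\ge0$ by condition (3). By the symmetry of linking numbers in $\tilde M\cong\R^3$ and by \eqref{eq:boundary},
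\[
0\le \tilde c\cdot\partial D=D\cdot\partial\tilde c=N_--N_+.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nonegative}
There are no negative strands.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tails}, both ends of a negative strand are finite. So it enters $\Pi$ along a riser at a point $r$ of a horizontal side, and leaves along a later tread at a point $r'$ of a vertical side. By Lemma~\ref{lem:shortcut}, the horizontal leaf of $r$ meets the vertical leaf of $r'$ at a point $z$, and $[r,z]\cup[z,r']$ contains no marked point. By (O1), we may compute $z$ in the coordinates of $\Pi$.

Suppose that the strand moves north and west. Then $r$ lies on a south side $[a_j,h_j]$ and $r'$ lies on the west side. So $z=(0,v_j)$, and $[r,z]$ contains $a_j$. Suppose instead that it moves south and east. Then $r$ lies on the north side and $r'$ lies on an east side $[h_j,a_{j+1}]$. So $z=(u_{j+1},1)$, and $[z,r']$ contains $a_{j+1}$. Both cases are impossible.
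\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nosolution}]
Suppose that there is a solution. By condition (2), one of its stairways $P$ has a non-trivial riser, say the riser of $R_i$. Let $U$ be the set of interior points of $R_i$ whose horizontal leaves cross the interior of this riser. Give $U$ the compass of $P$. Let $\Pi$ be a test polygon with apex $h\in U$, as in Lemma~\ref{lem:polygon}.

There are no marked points in $U$ or on the riser. So the riser crosses the north side of $\Pi$, and a strand of $P$ finishes there. This end is late.

Suppose that the strand also starts late. Then it enters $\Pi$ at a point $r$ of a south side $[a_j,h_j]$, along the riser of some $R_l$ with $l\le i$. The leaf containing the west side of $\Pi$ passes through $h$, which is in the interior of $R_i$. By Lemma~\ref{lem:shortcut}(a), the horizontal segment from $r$ to this leaf contains no marked point. But it contains $a_j$.

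So the strand is positive, and $N_+\ge1$. This contradicts Lemmas~\ref{lem:count} and~\ref{lem:nonegative}.
\end{proof}

\subsection{Anosov flows without marked orbits}
For a skew flow, a falling lozenge can take the place of the test polygon. Its missing corners play the role of the marked points.

\begin{prop}\label{prop:anosov}
Let $\varphi$ be Anosov and $S=\varnothing$. If $\varphi$ is a suspension, or is skew with falling lozenges, then $\Lambda(\B)$ has no solution.
\end{prop}

\begin{proof}
The curve defined by a directed cycle of $\G$ is homotopic to a positive multiple of a closed orbit. For a suspension, there is a cohomology class that is positive on all closed orbits. So $\sum m_eP(e)$ is not a boundary.

Now let $\varphi$ be skew with falling lozenges, and suppose that there is a solution. Choose $P$, $R_i$ and $U$ as in the previous proof. Each periodic point $w$ is the north-west corner of a periodic lozenge $L$, and the south-east corner $w'$ depends homeomorphically on $w$. By (B2), only finitely many closed orbits meet the walls. So we can choose $w\in U$ with both $w$ and $w'$ generic. Let $g\ne1$ preserve $L$ and fix its corners.

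By \cite{Bar95b}, there is a compact annulus $D\subset\tilde M/\langle g\rangle$ bounded by the orbits $w$ and $w'$. Its interior lifts to the graph of a function on the interior of $L$. This function tends to $+\infty$ at the vertical sides and to $-\infty$ at the horizontal sides. Co-orient $D$ by the flow. Then $\partial D$ runs forward along both orbits, so $\tilde c\cdot\partial D\ge0$.

Define strands over $L$, and their early and late ends, as before. The missing corners are at the north-east and south-west, so the shadow of a strand converges in the lozenge at each end. It does not converge to $w$ or $w'$, since these are generic. At an infinite end the limit is periodic by Lemma~\ref{lem:tails}, so it lies in the interior of $L$ by (O2). Thus early ends lie on the past side of $D$ and late ends lie on its future side. Counting strands modulo $g$, we again obtain $N_+\le N_-$.

By Lemma~\ref{lem:shortcut}, a negative strand would force the leaves of the south and west sides to meet, or those of the north and east sides. These pairs make perfect fits and are disjoint. So $N_-=0$.

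The north side of $L$ is the whole ray east of $w$, so it crosses the riser of $R_i$. A strand of $P$ finishes there. If it started on the south side, then Lemma~\ref{lem:shortcut}(a) would force the leaf of that side to meet the vertical leaf of $w$. So this strand is positive, which is a contradiction.
\end{proof}

\section{Main algorithms}\label{sec:algorithms}

\subsection{Recognising perfect fits}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that there are genuine perfect fits. By Theorem~\ref{thm:fenley}, there is an empty periodic lozenge. It is rising for one of the two orientations of $M$, and Proposition~\ref{prop:solution} gives a solution for that orientation.

Suppose that there are none. If $S\ne\varnothing$, then Proposition~\ref{prop:nosolution} applies to both orientations. If $S=\varnothing$, then $\varphi$ is a suspension by Theorem~\ref{thm:trichotomy}, and Proposition~\ref{prop:anosov} applies to both orientations.
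\end{proof}

\begin{algorithm}[ht]
\caption{$\mathtt{DecideFits}(\B)$}\label{alg:main}
\begin{algorithmic}[1]
\For{$\B'\in\{\B,\overline\B\}$}
\State build the system $\Lambda(\B')$
\If{$\Lambda(\B')$ has a solution}
\State \Return \texttt{True}
\EndIf
\EndFor
\State \Return \texttt{False}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} is correct by Theorem~\ref{thm:criterion}. Let $n$ be the size of $\B$. The graph $\G$, the paths $P(e)$ and the cellular boundary map can be read from the input in polynomial time. Each system has $O(n)$ unknowns and $O(n)$ conditions, with integer coefficients of absolute value $O(n)$. The solvability of such a system is decided in polynomial time by linear programming \cite{Kha79}.
\end{proof}

\subsection{Recognising \texorpdfstring{$\R$}{R}-covered flows}

\begin{proof}[Proof of Corollary~\ref{cor:rcovered}]
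Take $S=\varnothing$. Apply Propositions~\ref{prop:solution} and~\ref{prop:anosov} to each case of Theorem~\ref{thm:trichotomy}. The number of solvable systems among $\Lambda(\B)$ and $\Lambda(\overline\B)$ is zero for a suspension, one for a skew flow, and two for a flow that is not $\R$-covered.
\end{proof}

\section{Large veering triangulations}\label{sec:large}

Suppose that $S\ne\varnothing$ and that $(\varphi,S)$ has no genuine perfect fits. An \emph{edge rectangle} is an empty compact rectangle with two opposite marked corners. The edges of the veering triangulation correspond to the $\pi_1(M)$-orbits of edge rectangles \cite[\S4]{LMT23}. Since the cusps are tori, there are as many tetrahedra as edges.

We produce many edge rectangles by marking orbits of a geodesic flow. Veering triangulations of drilled geodesic flows were studied by Tsang \cite{Tsa23}. The point of our examples is that most of the geodesics are marked in one direction only.

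\subsection{The marked flows}
For the geodesic flow of a closed hyperbolic surface, $\Orb$ is the universal cover of the space of oriented geodesics in $\Hyp$. The two coordinates are the two endpoints. This has the following consequences.
\begin{itemize}
\item The interior of a periodic lozenge consists of the geodesics that cross a lift of some closed geodesic in one given direction.
\item Call two oriented geodesics with disjoint closures \emph{parallel} if a common transversal crosses them with the same sign. Parallel geodesics are opposite corners of a compact rectangle. Its interior consists of the geodesics that separate them and are parallel to them.
\end{itemize}

Fix a closed hyperbolic surface $\Sigma$ of genus two. Let $\C$ be a chain of four oriented simple closed geodesics: consecutive ones meet once, and the other pairs are disjoint. Then $\Sigma-\C$ is a disc. Choose a generic base point $o$ in this disc.

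For each edge of the graph $\C$, take a loop at $o$ that crosses this edge once, positively, and otherwise misses $\C$. These loops generate $\pi_1(\Sigma)$, so two of them, $\alpha$ and $\beta$, do not commute. They freely generate a free subgroup. Let $\xi\in H^1(\Sigma;\mathbb Z)$ be algebraic intersection with $\C$. As $\xi(\alpha)=\xi(\beta)=1$, this class is primitive. So $\C$ is homologous to an oriented simple closed geodesic $\sigma$.

Let $\Sigma_d$ be the $d$-fold cyclic cover defined by $\xi$, and let $\varphi_d$ be its geodesic flow. Choose a lift $\sigma_0\subset\Sigma_d$ of $\sigma$; all choices are related by deck transformations. The marked set $S_d$ consists of all components of the preimage of $\C$, with their given orientations, together with $\sigma_0$ in both orientations.

\begin{lemma}\label{lem:nofits}
The pair $(\varphi_d,S_d)$ has no genuine perfect fits.
\end{lemma}

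\begin{proof}
By Theorem~\ref{thm:fenley}, it suffices to show that every closed geodesic $\delta\subset\Sigma_d$ is crossed in both directions by marked geodesics. The preimage of $\C$ fills $\Sigma_d$, so it crosses $\delta$. Suppose that all these crossings have the same sign. Then $\xi$ is non-zero on the image of $\delta$, so $\delta$ has non-zero algebraic intersection with $\sigma_0$. Hence $\delta$ is crossed by $\sigma_0$, which is marked in both directions.
\end{proof}

\subsection{Counting edges}
In this subsection, all constants are independent of $d$.

\begin{lemma}\label{lem:edges}
There is $\epsilon>0$ such that, for all large $d$, the pair $(\varphi_d,S_d)$ has at least $\epsilon\,2^d/d^2$ orbits of edge rectangles.
\end{lemma}

\begin{proof}
Lift $o$ to $\Hyp$. The lifts of $\sigma$ cut $\Hyp$ into regions. Give these regions integer \emph{levels}, so that $o$ has level $0$ and each positive crossing of $\sigma$ raises the level by one.

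Let $w$ be one of the $2^N$ positive words of length $N$ in $\alpha$ and $\beta$. It lifts to a path $p_w$ from $o$ to $wo$ that crosses the lifts of $\C$ only positively. The point $wo$ has level $N$. For some constant $C$, the levels along $p_w$ lie in $[-C,N+C]$. Set $N=d-2C-1$. Choose $\sigma_0$ so that its lifts separate level $-C-1$ from level $-C$, modulo $d$. Then $p_w$ misses these lifts.

Fix an arc $s$ that starts on a lift $a$ of $\sigma$ between levels $-C-1$ and $-C$, and climbs monotonically to $o$. Fix an arc $s'$ that starts at $o$ and climbs monotonically to a lift of $\sigma$ between levels $C$ and $C+1$. The concatenation of $s$, $p_w$ and $ws'$ runs from $a$ to a geodesic $b$. Both $a$ and $b$ are lifts of $\sigma_0$, and the interior of the path meets no such lift. Orient $a$ and $b$ so that the path, slightly extended, crosses both negatively. With these orientations they are marked and parallel.

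Choose a maximal sequence $a=b_0,b_1,\dots,b_k=b$ of parallel marked geodesics, each separating its predecessor from its successor. By maximality, consecutive terms span an edge rectangle. Each intermediate term is a lift of $\C$ that our path crosses negatively. This crossing is not on $p_w$, so it is on $s$ or on $ws'$. Let $j<k$ be the largest index for which $b_j$ meets $s$. Then $b_{j+1}$ meets $ws'$.

Let $\mathcal A$ be the finite set of lifts of $\C\cup\sigma$, with either orientation, that meet $s\cup s'$. We have assigned to $w$ an edge rectangle with corners $a'$ and $wb'$, where $a',b'\in\mathcal A$. At least $2^N/|\mathcal A|^2$ words give the same pair $(a',b')$. If two of them, $w$ and $w'$, give ordered pairs of corners in the same orbit, then $w'\in\Stab(a')\,w\,\Stab(b')$.

It remains to show that this double coset contains $O(N^2)$ words of length $N$. Write $w'=g_1^{\,i}\,w\,g_2^{\,l}$, where $g_1$ and $g_2$ generate the two stabilisers. Distinct lifts of $\C\cup\sigma$ have nearest-point projections to each other of uniformly bounded diameter. The points $wo$ and $wg_2^{\,l}o$ are both a bounded distance from $wb'$. So their projections to $a'$ are a bounded distance apart. The first of these points is within $O(N)$ of $o$, and the second is within $O(N)$ of $g_1^{-i}o$. Hence $|i|=O(N)$. By symmetry, $|l|=O(N)$.
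\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix a box decomposition $\B_1$ of the geodesic flow of $\Sigma$ in which $\C$ and both orientations of $\sigma$ are subcomplexes. To obtain one, start with any box decomposition. For each passage of one of these orbits through the interior of a box, cut that box along the stable leaf of the orbit. The cuts flow forward into one another, so the Markov property is preserved.

Take $d$ divisible by four. We claim that $S_d$ is null-homologous modulo two in $T^1\Sigma_d$. The two orientations of $\sigma_0$ bound the annulus of unit vectors pointing to one side of $\sigma_0$. In $T^1\Sigma$, the orbits $\C$ and $\sigma$ differ in homology by a multiple of the fibre. The preimage of a fibre is $d$ fibres, which is zero modulo two. The preimage of $\sigma$ consists of $d$ orbits, and consecutive ones differ by a fixed multiple of the fibre. Grouping them into $d/2$ pairs shows that their sum is zero modulo two. This proves the claim.

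So $T^1\Sigma_d$ has a double cover branched along $S_d$. By Remark~\ref{rem:branched} and Lemma~\ref{lem:nofits}, the lifted flow is pseudo-Anosov and has no perfect fits. The branch locus lies in the one-skeleton, so $\B_1$ lifts to a box decomposition of this flow, of size $n=\Theta(d)$. Every edge rectangle of $(\varphi_d,S_d)$ lifts to an edge rectangle of the new flow. By Lemma~\ref{lem:edges}, its veering triangulation has at least $\epsilon\,2^d/d^2$ tetrahedra. For large $d$, this is at least $\lambda^n$ for a fixed $\lambda>1$.
\end{proof}

\section{Questions}\label{sec:questions}

A solution of $\Lambda(\B)$ proves that a periodic lozenge exists, but need not come from one. So our algorithm does not output a pair of homotopic orbits, and we do not answer \cite[Question 6.1]{Hal25}, which asks for a bound on the shortest pair. When $\Lambda(\B)$ is solvable, Cramer's rule gives a solution that scales to integers of size $2^{O(n\log n)}$. This suggests the following.

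\begin{question}
Suppose that a flow with perfect fits has a box decomposition of size $n$. Must it have a periodic lozenge whose corners have itineraries of length $2^{n^{O(1)}}$?
\end{question}

We have not proved an upper bound to match Theorem~\ref{thm:large}.

\begin{question}
Does the veering triangulation of a flow without perfect fits have at most $2^{O(n)}$ tetrahedra?
\end{question}

Hall decides orbit equivalence for flows without perfect fits by comparing their veering triangulations \cite[\S5.2]{Hal25}. By Theorem~\ref{thm:large}, a polynomial-time algorithm could not write these triangulations down.

\begin{question}
Can orbit equivalence of flows without perfect fits be decided in polynomial time from their box decompositions?
\end{question}

\end{document}
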